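\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\um}{\underline{m}}
\newcommand{\om}{\overline{m}}
\allowdisplaybreaks

\begin{document}

\title[Quasineutral limit with large initial charge]
{Quasineutral limit of the electro-diffusion model with large initial charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nernst--Planck--Poisson--Navier--Stokes system on the
three-dimensional torus as the Debye length $\la$ tends to zero, without
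assuming that the initial densities are close to neutral. The initial
electric field then has size $\la^{-2}$. It drives a nonlinear initial layer
which changes the densities and the velocity by amounts of order one. We
justify the limit, uniformly in time, whenever this layer creates no vacuum.
This covers all positive data if the doping profile vanishes identically or
nowhere. For every sign-changing profile there are positive data for which
the limit fails. If the layer also has bounded gradient, which is true in a
$\la$-independent neighborhood of the positive neutral data, we obtain the
optimal rate $\la^2$ in every Sobolev norm.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{S1}

Two species of ions dissolved in a viscous incompressible fluid are described,
after scaling, by the system
\begin{align}
&n^\la_t=\dv(\nabla n^\la-n^\la\nabla\Phi^\la-n^\la v^\la),\label{en}\\
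&p^\la_t=\dv(\nabla p^\la+p^\la\nabla\Phi^\la-p^\la v^\la),\label{ep}\\
&\la^2\Delta\Phi^\la=n^\la-p^\la-D(x),\label{ephi}\\
&v^\la_t+v^\la\cdot\nabla v^\la+\nabla\pi^\la-\mu\Delta v^\la
 =(n^\la-p^\la)\nabla\Phi^\la,\qquad \dv v^\la=0,\label{ev}
\end{align}
on $\T=(\mathbb R/2\pi\mathbb Z)^3$. The unknowns are the densities
$n^\la,p^\la$, the electric field $E^\la=-\nabla\Phi^\la$, the velocity
$v^\la$ and the pressure $\pi^\la$. The smooth doping profile $D$ and the
viscosity $\mu>0$ are fixed, and $\la\in(0,1]$ is the Debye length. The initial
data $(n_0^\la,p_0^\la,v_0^\la)$ are smooth, with $\dv v^\la_0=0$ and
$\int(n_0^\la-p_0^\la-D)\,dx=0$. By standard local theory (see \cite{J02})
there is a unique smooth solution on a maximal interval $[0,T^\la_*)$, and it
can be continued as long as its $H^3$ norm is bounded.

Putting $\la=0$ gives the quasineutral system, with $\EE=-\nabla\Phi$:
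\begin{equation}\label{lim}
\begin{aligned}
&n_t=\dv(\nabla n-n\nabla\Phi-nv),\quad
 p_t=\dv(\nabla p+p\nabla\Phi-pv),\quad n-p=D,\\
&v_t+v\cdot\nabla v+\nabla\pi-\mu\Delta v=D\nabla\Phi,\qquad \dv v=0.
\end{aligned}
\end{equation}
Li \cite{L09} considered a smooth solution of \eqref{lim} with
$n+p\ge\kappa_0>0$ and the prepared data
\begin{equation}\label{prep}
n_0^\la=n(0),\qquad p_0^\la=p(0)+\la^2\dv\EE(0),\qquad v_0^\la=v(0).
\end{equation}
He proved convergence in $H^1$ at the rate $\la^{1-\sigma/2}$, $0<\sigma<2$,
on time intervals where both solutions exist.

Our aim is to remove the preparation of the data and to find the true rate.
Except in Theorem \ref{th3}, we assume only that
\begin{equation}\label{data}
(n_0^\la,p_0^\la,v_0^\la)\to(n_0,p_0,v_0)\ \text{ in }H^3,\qquad
n_0,p_0,v_0\text{ smooth},\quad n_0,p_0>0 .
\end{equation}
In particular the data may be independent of $\la$, and the initial charge
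$\rho_0=n_0-p_0-D$ may be large. In the fast time $\tau=t/\la^2$, with
$\Psi=\la^2\Phi^\la$, the leading terms form the \emph{layer system}
\begin{equation}\label{lay}
\begin{aligned}
&N_\tau+\dv(N\nabla\Psi)=0,\qquad P_\tau-\dv(P\nabla\Psi)=0,\qquad
\Delta\Psi=N-P-D,\\
&V_\tau=\PP\big((N-P)\nabla\Psi\big),\qquad (N,P,V)|_{\tau=0}=(n_0,p_0,v_0),
\end{aligned}
\end{equation}
where $\PP$ is the Leray projection. We call the layer \emph{non-depleting} if
\[
\inf_{x\in\T,\ \tau\ge0}(N+P)>0 .
\]
This is the analogue for \eqref{lay} of the condition $n+p\ge\kappa_0$. We call
the layer \emph{Lipschitz} if it is non-depleting and
$\sup_{\tau\ge0}\|\nabla(N,P)\|_\infty<\infty$.

\begin{prop}\label{pl}
\begin{enumerate}
\item[(i)] Problem \eqref{lay} has a unique global smooth solution, and $N,P>0$.
\item[(ii)] The layer is non-depleting for all data if $D\equiv0$ or if $D$
has no zeros. For general $D$ it is non-depleting if $m_0>0$ and
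\begin{equation}\label{crit}
10\,C_0\|\nabla D\|_\infty\|\nabla\Psi(0)\|^{2/5}M_0^{3/5}<m_0^2 .
\end{equation}
Here $m_0=\min(n_0+p_0-|\rho_0|)$, $M_0=\max(n_0+p_0+|\rho_0|)$, and $C_0$ is
the absolute constant in \eqref{int}.
\item[(iii)] In a non-depleting layer $N$ and $P$ stay between two positive
constants. As $\tau\to\infty$, $(N,P,V)$ converges in
$L^2\times L^2\times L^6$ to a state $(N_\infty,P_\infty,V_\infty)$ with
$N_\infty-P_\infty=D$.
\item[(iv)] In a Lipschitz layer $(N,P,V,\nabla\Psi)$ converges to
$(N_\infty,P_\infty,V_\infty,0)$ exponentially fast in every $H^s$. For each
$A\ge1$ there is $\epsilon(A)>0$ such that the layer is Lipschitz whenever
$n_0,p_0\ge1/A$, $\|(n_0,p_0)\|_{H^3}+\|D\|_{H^4}\le A$ and
$\|\rho_0\|_{H^2}\le\epsilon(A)$.
\end{enumerate}
\end{prop}

We write $(\hat N,\hat P,\hat V)=(N-N_\infty,P-P_\infty,V-V_\infty)$. Since
(iii) gives no smoothness of the end state, we need solutions of \eqref{lim}
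with rough data. A distributional solution on $[0,T]$ is called \emph{regular}
if $n$ and $p$ lie between two positive constants and
\[
n,p,v\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1}),\quad v\in C([0,T];L^6),\quad
\nabla\Phi\in L^\infty(0,T;L^2).
\]
Our main result is the following.

\begin{thm}\label{th1}
Assume \eqref{data}, and let the layer be non-depleting. Then \eqref{lim} has a
unique regular solution with initial data $(N_\infty,P_\infty,V_\infty)$ on a
maximal interval $[0,T_0)$, $0<T_0\le\infty$. For every $T<T_0$ there are
$c,C>0$ such that, for all small $\la$, we have $T_*^\la>T$ and
\begin{equation}\label{r1}
c\le n^\la,p^\la\le C,\qquad
\|n^\la-p^\la-D\|_{H^{-1}}\le C\big(\la^2+e^{-ct/\la^2}\big)
\quad\text{on }[0,T].
\end{equation}
Moreover, as $\la\to0$, with $\hat N,\hat P,\hat V$ evaluated at $\tau=t/\la^2$,
\begin{gather}
\sup_{0\le t\le T}\Big\{\|(n^\la-n-\hat N,\ p^\la-p-\hat P)\|
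+\|v^\la-v-\hat V\|_{L^6}\Big\}\to0,\label{r2}\\
\int_{\la^{3/2}}^T\Big\{\|(n^\la-n,\ p^\la-p,\ v^\la-v)\|_{H^1}^2
+\|E^\la-\EE\|^2\Big\}\,dt\to0.\label{r3}
\end{gather}
\end{thm}

For Lipschitz layers we obtain a rate.

\begin{thm}\label{th2}
Let $s\ge3$. Assume \eqref{data} with
$\|(n_0^\la-n_0,p_0^\la-p_0,v_0^\la-v_0)\|_{H^s}=O(\la^2)$, and let the layer
be Lipschitz. Let $(n,p,\EE,v)$ be a smooth solution of \eqref{lim} on $[0,T]$
with initial data $(N_\infty,P_\infty,V_\infty)$. Then, for all small $\la$, we
have $T_*^\la>T$ and, for $0\le t\le T$ and $\tau=t/\la^2$,
\begin{align*}
\|(n^\la-n-\hat N,\ p^\la-p-\hat P,\ v^\la-v-\hat V)\|_{H^s}&\le C\la^2,\\
\|E^\la-\EE+\la^{-2}\nabla\Psi\|_{H^s}&\le C(\la^2+e^{-c\tau}).
\end{align*}
\end{thm}

Under the hypotheses of \cite{L09}, which do not require $n$ and $p$ to be
positive separately, the conclusion is as follows.

\begin{thm}\label{th3}
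Let $s\ge3$, let $(n,p,\EE,v)$ be a smooth solution of \eqref{lim} on $[0,T]$
with $n+p\ge\kappa_0>0$, and assume \eqref{prep}. Then, for all small $\la$, we
have $T_*^\la>T$ and, on $[0,T]$,
\begin{align*}
&\|(n^\la-n,p^\la-p,E^\la-\EE,v^\la-v)\|_{H^s}\\
&\qquad+\big\|\partial_t\big(n^\la-n,\,p^\la-p,\,\la^2(E^\la-\EE),\,v^\la-v\big)
\big\|_{H^s}\le C\la^2 .
\end{align*}
\end{thm}

\begin{rem}
If $D$ changes sign, the quasineutral limit is false for general positive data.
In that case there are constants $n_0,p_0>0$ with $\int(n_0-p_0-D)=0$ and
$\int n_0<\int D_+$, where $D_\pm=\max(\pm D,0)$. With these data, positivity
and conservation of mass give, for all $\la$ and $t<T^\la_*$,
\[
\|n^\la-p^\la-D\|_{L^1}\ge\int(D-n^\la)_+\,dx\ge\int(D_+-n_0)\,dx>0 .
\]
Moreover, the hypotheses on the layer are necessary for the stated conclusions.
By \eqref{fin} below, the lower bound in \eqref{r1} forces the layer to be
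non-depleting, and a uniform $H^3$ bound on $(n^\la,p^\la)$ forces its gradient
to be bounded.
\end{rem}

\begin{rem}
The rate $\la^2$ in Theorems \ref{th2} and \ref{th3} is optimal for every
nonconstant $D$. For fixed $t>0$,
\[
\la^{-2}\big((n^\la-n)-(p^\la-p)\big)=\Delta\Phi^\la\to\Delta\Phi .
\]
If $\Delta\Phi(t)\equiv0$, then \eqref{lim} gives $\Delta D=v\cdot\nabla D$, and
multiplication by $D$ shows that $D$ is constant.
\end{rem}

\begin{rem}
Theorem \ref{th2} also covers arbitrarily large charges. The equations for
$(N,P,\Psi)$ are invariant under division of $N,P,\Psi,D$ by $L$ together with
the change $\tau\mapsto L\tau$. So for any $n_0,p_0,D$, Proposition
\ref{pl}(iv) shows that the layer starting from $(n_0+L,p_0+L)$ is Lipschitz
when $L$ is large.
\end{rem}

\begin{rem}
We do not know whether every non-depleting layer is Lipschitz. For this reason
no rate is claimed in \eqref{r2}. We also do not identify the limit when the
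layer depletes, and we do not decide whether depletion can occur for a profile
$D\ge0$, $D\not\equiv0$, with zeros.
\end{rem}

The main obstacle is that the initial electric energy $\la^2\|E^\la\|^2$ is of
order $\la^{-2}$, so the physical energy inequality gives no uniform bound. For
a large layer we have no uniform control of derivatives either. We therefore
work with pointwise bounds. The relative entropy with respect to the neutral
states $(D_++k,D_-+k)$, truncated to the set where a density crosses its level,
satisfies an inequality in which the singular term has a good sign. A De Giorgi
iteration then needs only an $L^2$ bound on the field after the layer. For the
rate, we weight the derivatives of the error by $1/n^\la$ and $1/p^\la$. The
field error then enters linearly and can be controlled in $L^1$ in time.

The quasineutral limit of the drift-diffusion system without fluid was studied
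by entropy methods in \cite{GLMS,GHMW,JP}, and for sign-changing doping by
weighted energy estimates in \cite{WXM,HW06}. Gasser, Levermore, Markowich and
Schmeiser \cite{GLMS} took the limit on the fast time scale as well as on the
diffusive one, and the density equations in \eqref{lay} go back to that work.
For \eqref{en}--\eqref{ev}, the work of Li was followed by studies of boundary
layers \cite{WJL} and of initial layers \cite{WJ}. Zhang and Zhang \cite{ZZ}
treated bounded domains and general valences, without doping and with zero
initial charge, and obtained the rate $\la$ in the energy norm. To our
knowledge, earlier results that identify the limit on a fixed time interval all
require the initial charge to tend to zero with $\la$.

Several of our tools are adapted from other work. A maximum principle for the
pair $(n^\la,p^\la)$, uniform in $\la$, was proved for $D=0$ by Constantin,
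Ignatova and Lee \cite{CIL}; see also \cite{ZZ}. Lemmas \ref{Lcomp} and
\ref{LDG} are substitutes for it in the presence of doping. The iteration is
that of De Giorgi and Stampacchia. The averaging over logarithmically many
scales in the proof of Proposition \ref{pl}(iii) is an idea from the theory of
transport equations \cite{CDL,BJ}. The inequality \eqref{int} is also used for
one-species Coulomb flows; see \cite{LG}.

Throughout, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the norms of $L^2(\T)$ and
$L^\infty(\T)$, and $\QQ=I-\PP=\nabla\Delta^{-1}\dv$. Potentials have mean zero.
The positive constants $c,C$ are independent of $\la$ and may change from line
to line. Section \ref{S2} contains the estimates, including the proof of
Proposition \ref{pl}. The theorems are proved in Section \ref{S3}.

\section{The energy estimates}\label{S2}

For $s\ge3$ and $|\alpha|\le s$ we use the Moser inequalities (see \cite{MB})
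\begin{equation}\label{mos}
\begin{aligned}
\|[\partial^\alpha,f]g\|&\le C\big(\|\nabla f\|_\infty\|g\|_{H^{s-1}}
 +\|f\|_{H^s}\|g\|_\infty\big),\\
\|[\partial^\alpha,b\cdot\nabla]f\|&\le C\big(\|\nabla b\|_\infty\|f\|_{H^s}
 +\|\nabla b\|_{H^s}\|f\|_\infty\big).
\end{aligned}
\end{equation}
We also need
\begin{equation}\label{int}
\|\nabla\psi\|_\infty\le C_0\|\nabla\psi\|^{2/5}\|\Delta\psi\|_\infty^{3/5}.
\end{equation}
To see this, write
$\nabla\psi=e^{\theta\Delta}\nabla\psi-\int_0^\theta\nabla e^{r\Delta}\Delta\psi\,dr$.
For $\theta\le1$ this is bounded by
$C\theta^{-3/4}\|\nabla\psi\|+C\theta^{1/2}\|\Delta\psi\|_\infty$. Now optimize
in $\theta$, using $\|\nabla\psi\|\le C\|\Delta\psi\|_\infty$.

Let $\HH[n,p]=\int(n\log n+p\log p)\,dx$. Taylor's formula gives the following
fact. If $n_j,p_j$ lie between two fixed positive constants, then
\begin{equation}\label{conv}
\left.\begin{aligned}
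&(n_j,p_j)\rightharpoonup(n,p)\text{ in }L^2,\\
&\limsup\HH[n_j,p_j]\le\HH[n,p]
\end{aligned}\right\}
\ \Longrightarrow\ (n_j,p_j)\to(n,p)\text{ in }L^2 .
\end{equation}

The next lemma concerns smooth functions and will be used both for $\la>0$ and
for the layer.

\begin{lem}\label{Lbas}
Let $\nu\ge0$ and $s\ge3$.

{\rm(a)} If $n>0$, $n_t-\nu\Delta n+\dv(nb)=0$ and $f_t-\nu\Delta f+\dv(fb)=F$,
then
\[
\frac12\frac{d}{dt}\int\frac{f^2}{n}\,dx
+\nu\int n\Big|\nabla\frac fn\Big|^2dx=\int\frac{fF}{n}\,dx .
\]

{\rm(b)} Let $Z\ge\kappa>0$ and
$\la^2(\partial_t-\nu\Delta)\nabla\phi+\QQ(Z\nabla\phi)=G$. There are $L,C>0$,
depending only on $s$, $\kappa$ and a bound for $\|\nabla Z\|_\infty$, such that
$Y=(\|\nabla\phi\|_{H^s}^2+L\|\nabla\phi\|^2)^{1/2}$ satisfies
\[
\la^2Y'+\tfrac\kappa2Y\le C\big(\|G\|_{H^s}+\|Z\|_{H^s}\|\nabla\phi\|_\infty\big).
\]
The last term can be omitted if $L$ and $C$ may depend on a bound for
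$\|Z\|_{H^s}$.
\end{lem}

\begin{proof}
For (a), $q=f/n$ solves $n(q_t+b\cdot\nabla q)=\nu n\Delta q+2\nu\nabla n\cdot\nabla q+F$.
Multiply by $q$ and integrate.

For (b), the energy estimates for $\partial^\alpha\nabla\phi$ and \eqref{mos} give
\[
\tfrac{\la^2}2(Y^2)'+\kappa Y^2\le
C\big(\|\nabla Z\|_\infty\|\nabla\phi\|_{H^{s-1}}+\|Z\|_{H^s}\|\nabla\phi\|_\infty\big)
\|\nabla\phi\|_{H^s}+\sqrt{1+L}\,\|G\|_{H^s}Y,
\]
with $C$ independent of $L$. For every $\epsilon>0$ we have
$\|\nabla\phi\|_{H^{s-1}}\|\nabla\phi\|_{H^s}\le
\epsilon\|\nabla\phi\|_{H^s}^2+C_\epsilon\|\nabla\phi\|^2$.
So the first product is absorbed when $L$ is large. Since
$\|\nabla\phi\|_\infty\le C\|\nabla\phi\|_{H^{s-1}}$, the second one can be
absorbed in the same way if $\|Z\|_{H^s}$ is bounded.
\end{proof}

\subsection{Estimates for the initial layer}
In this subsection $Z=N+P$ and $\rho=\Delta\Psi$. From \eqref{lay},
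\begin{equation}\label{fl}
\nabla\Psi_\tau+\QQ(Z\nabla\Psi)=0,\qquad
\frac12\frac d{d\tau}\|\nabla\Psi\|^2=-\int Z|\nabla\Psi|^2dx .
\end{equation}
A dot denotes differentiation along the flow of $\nabla\Psi$ for quantities
built from $N$, and along the flow of $-\nabla\Psi$ for those built from $P$.
Thus $\dot N=-N\rho$ and $\dot P=P\rho$, so $N$ and $P$ remain positive.

Let $a,b$ be Lipschitz functions with $a-b=D$ and $|\nabla a|,|\nabla b|\le\Lambda$.
Put $y=N-a$ and $z=P-b$. Then $\rho=y-z$, and almost everywhere along each
trajectory
\begin{equation}\label{yz}
|\dot y-N(z-y)|\le\Lambda\|\nabla\Psi\|_\infty,\qquad
|\dot z-P(y-z)|\le\Lambda\|\nabla\Psi\|_\infty .
\end{equation}
Set $m(\tau)=\min_x\min\{y,z\}$ and $M(\tau)=\max_x\max\{y,z\}$, so that
$\|\rho\|_\infty\le M-m$.

\begin{lem}\label{Lcomp}
For $\sigma\le\tau$,
\[
m(\tau)\ge m(\sigma)-\Lambda\int_\sigma^\tau\|\nabla\Psi\|_\infty,\qquad
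M(\tau)\le M(\sigma)+\Lambda\int_\sigma^\tau\|\nabla\Psi\|_\infty .
\]
\end{lem}

\begin{proof}
Let $q(\tau)=m(\sigma)-\Lambda\int_\sigma^\tau\|\nabla\Psi\|_\infty-\epsilon$,
where $\epsilon>0$. Suppose that there is a first time at which $m=q$, attained
by $y$, say. Up to that time $z\ge q$, so \eqref{yz} gives
$\dot y-q'\ge-N(y-q)$. Hence $y-q$ stays positive along every trajectory, a
contradiction. The bound for $M$ is proved in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pl}]
(i) The field $\nabla\Psi$ is one derivative smoother than $N-P$, so the usual
iteration for transport equations gives a unique local smooth solution. Since
$\|\nabla\Psi\|_\infty\le C(M-m)$, Lemma \ref{Lcomp} and Gronwall's inequality
bound $N$ and $P$ on bounded time intervals. By \eqref{mos},
\[
\frac d{d\tau}\|(N,P)\|_{H^s}\le
C\big(\|\nabla^2\Psi\|_\infty+\|(N,P)\|_\infty\big)\big(1+\|(N,P)\|_{H^s}\big).
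\]
The Beale--Kato--Majda inequality
$\|\nabla^2\Psi\|_\infty\le C(1+\|\rho\|_\infty)\log(e+\|\rho\|_{H^s})$
(see \cite{MB}) now excludes blow-up.

\smallskip
(ii) If $D>0$, then $\dot N\ge N(\min D-N)$, so $N\ge\min\{\min n_0,\min D\}$.
The case $D<0$ is symmetric, and the case $D\equiv0$ is contained in
\eqref{crit}.

Assume \eqref{crit} and take $(a,b)=(D/2,-D/2)$. Then $2m=\min(Z-|\rho|)$ and
$2M=\max(Z+|\rho|)$. Put
$I(\tau)=\|\nabla D\|_\infty\int_0^\tau\|\nabla\Psi\|_\infty$. As long as
$I\le m_0/2$, Lemma \ref{Lcomp} gives $Z\ge m_0/2$ and $|\rho|\le M_0$. Then
\eqref{fl} and \eqref{int} give
\[
I\le\frac{5C_0}{m_0}\|\nabla D\|_\infty\|\nabla\Psi(0)\|^{2/5}M_0^{3/5}<\frac{m_0}2 .
\]
So these bounds hold for all $\tau$.

\smallskip
(iii) Let $Z\ge\kappa$, and take $(a,b)=(D_+,D_-)$.

\emph{Upper bounds.} By \eqref{fl}, $\|\nabla\Psi\|\le Ce^{-\kappa\tau}$. By
Lemma \ref{Lcomp} and \eqref{int}, $\omega=\sup_{[0,\tau]}(M-m)$ satisfies
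$\omega\le C+C\omega^{3/5}$, with $C$ independent of $\tau$. Hence, with
$\beta=2\kappa/5$,
\begin{equation}\label{dec}
\|\nabla\Psi\|_\infty\le Ce^{-\beta\tau},\qquad N,P\le C .
\end{equation}
By \eqref{lay}, $(N,P,V)$ converges at the rate $e^{-\beta\tau}$ in
$H^{-1}\times H^{-1}\times L^6$, and the limit satisfies $N_\infty-P_\infty=D$.

\emph{Lower bounds.} Fix $\sigma$ with
$\|\nabla D\|_\infty\int_\sigma^\infty\|\nabla\Psi\|_\infty\le\kappa/2$. If
$D(x)\ge0$ and $\tau\ge\sigma$, then $D\ge-\kappa/2$ during $[\sigma,\tau]$ on
the trajectory ending at $(x,\tau)$. On this trajectory
$\dot N=N(Z+D-2N)\ge N(\kappa/2-2N)$. The same argument applies to $P$. So there
is $c_1>0$ such that, for $\tau\ge\sigma$,
\[
N\ge c_1\ \text{ where }D\ge0,\qquad P\ge c_1\ \text{ where }D\le0 .
\]
Let $q(\tau)\ge0$ be a smooth nonincreasing function with $N,P\ge q$. At a point
where $y<q$ we must have $D>0$, so $z=P\ge q$ and $N\ge c_1$. There \eqref{yz}
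gives $q'-\dot y\le-c_1(q-y)+Ce^{-\beta\tau}$. The same holds for $z$, and
therefore
\begin{equation}\label{mq}
m(\tau)\ge q(\tau)-Ce^{-\beta'\tau},\qquad \beta'=\tfrac12\min\{\beta,c_1\}.
\end{equation}
First take $q=0$. Then $\dot N=N(z-y)\ge-N(Ce^{-\beta'\tau}+N)$. This is a
linear inequality for $1/N$, and it gives $N\ge c/(1+\tau)$. Likewise
$P\ge c/(1+\tau)$. Now take $q=c/(1+\tau)$ in \eqref{mq}. By Lemma \ref{Lcomp}
and \eqref{dec}, for $\tau'\ge\tau$,
\[
m(\tau')\ge\frac{c}{1+\tau}-Ce^{-\beta'\tau}.
\]
Fixing a large $\tau$, we conclude that
\begin{equation}\label{minf}
\liminf_{\tau\to\infty}\ \min_x\min\{N-D_+,P-D_-\}>0 .
\end{equation}
In particular $N,P\ge c$ for all $\tau\ge0$.

\emph{Strong convergence.} Write $u=\nabla\Psi$, and $f_\theta=e^{\theta\Delta}f$
for $0<\theta\le1$. We have
\[
\frac d{d\tau}\HH[N,P]=-\|\rho\|^2+\int\nabla D\cdot u\,dx .
\]
Hence $\int_0^\infty\|\rho\|^2<\infty$, and so
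$\int_0^\tau\|\rho\|=o(\sqrt\tau)$. Since $\|u(\cdot-h)-u\|\le|h|\,\|\rho\|$ and
$N$ is bounded,
\[
\|(Nu)_\theta-N_\theta u_\theta\|\le\|(Nu)_\theta-N_\theta u\|+C\|u-u_\theta\|
\le C\sqrt\theta\,\|\rho\| .
\]
The same holds for $P$. Therefore
\begin{align*}
\frac d{d\tau}\HH[N_\theta,P_\theta]
&=\int\big(\nabla\log N_\theta\cdot(Nu)_\theta-\nabla\log P_\theta\cdot(Pu)_\theta\big)dx\\
&\ge-\|\rho_\theta\|^2+\int\nabla D_{2\theta}\cdot u\,dx
-C\sqrt\theta\,\|\nabla(N_\theta,P_\theta)\|\,\|\rho\| .
\end{align*}
Put $g_\theta=\HH[N,P]-\HH[N_\theta,P_\theta]$. Using $\|\rho_\theta\|\le\|\rho\|$
and the smoothness of $D,n_0,p_0$, we obtain
\[
g_\theta(\tau)\le C\theta
+C\sqrt\theta\int_0^\tau\|\nabla(N_\theta,P_\theta)\|\,\|\rho\|\,d\tau' .
\]
At each time, $\int_0^1\|\nabla(N_\theta,P_\theta)\|^2d\theta\le\frac12\|(N,P)\|^2\le C$.
So the Cauchy--Schwarz inequality in $\theta$ gives
\begin{equation}\label{avg}
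\int_{e^{-\beta\tau}}^1g_\theta(\tau)\frac{d\theta}\theta
\le C+C\sqrt\tau\int_0^\tau\|\rho\|=o(\tau).
\end{equation}
For $\theta\ge e^{-\beta\tau}$, the rate of convergence in $H^{-1}$ gives
$\|(\hat N_\theta,\hat P_\theta)\|\le Ce^{-\beta\tau/2}$. Also
$\HH[(N_\infty)_\theta,(P_\infty)_\theta]\le\HH[N_\infty,P_\infty]$ by Jensen's
inequality. Hence
\[
g_\theta(\tau)\ge\HH[N,P](\tau)-\HH[N_\infty,P_\infty]-Ce^{-\beta\tau/2}.
\]
Inserting this in \eqref{avg} gives $\limsup\HH[N,P]\le\HH[N_\infty,P_\infty]$,
and \eqref{conv} applies.

\smallskip
(iv) For $|\alpha|\le s$ let $f=\partial^\alpha(N-D)$ and $g=\partial^\alpha P$,
so that $f-g=\partial^\alpha\rho$. Then
\[
f_\tau+\dv(f\nabla\Psi)=-N\partial^\alpha\rho+S,\qquad
g_\tau-\dv(g\nabla\Psi)=P\partial^\alpha\rho+S',
\]
where
\[
S=f\rho-[\partial^\alpha,\nabla\Psi\cdot\nabla](N-D)-[\partial^\alpha,N]\rho
-\partial^\alpha(\nabla\Psi\cdot\nabla D),
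\]
and $S'$ is similar. Let $X^2=\sum_{|\alpha|\le s}\int(f^2/N+g^2/P)$. When we
apply Lemma \ref{Lbas}(a) with $\nu=0$, the leading terms add up to
$-\|\partial^\alpha\rho\|^2\le0$. We estimate $S,S'$ by the first inequality in
\eqref{mos}, and apply Lemma \ref{Lbas}(b) to \eqref{fl}. As long as $N,P$ lie
between positive constants and have bounded gradients, this gives
\begin{equation}\label{XY}
X'\le C\|\nabla^2\Psi\|_\infty(1+X)+CY,\qquad
Y'+cY\le C(1+X)\|\nabla\Psi\|_\infty,
\end{equation}
where $Y$ is equivalent to $\|\nabla\Psi\|_{H^s}$.

In a Lipschitz layer $\nabla\Psi$ is bounded in $W^{2,6}$ and decays
exponentially in $L^2$. By interpolation,
$\|\nabla\Psi\|_{W^{1,\infty}}\le Ce^{-c\tau}$. Gronwall's inequality for
$X+C'Y$, with $C'$ large, shows that $X$ is bounded. Then $Y$ decays
exponentially, and by \eqref{lay} so does $\|(N,P,V)_\tau\|_{H^{s-1}}$. Since
$s$ is arbitrary, the first assertion follows.

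For the second, take $s=3$. Consider the time interval on which
$1/(2A)\le N,P\le\|(n_0,p_0)\|_\infty+1$ and $X\le X(0)+1$. There
$\|(N,P)\|_{H^3}\le C(A)$. The last statement of Lemma \ref{Lbas}(b), together
with \eqref{XY} and \eqref{lay}, gives
\[
Y\le Ce^{-c\tau}\|\rho_0\|_{H^2},\qquad X'\le CY,\qquad
\|(N,P)_\tau\|_{H^2}\le CY,
\]
with constants depending only on $A$. If $\|\rho_0\|_{H^2}$ is small enough, the
interval is therefore $[0,\infty)$.
\end{proof}

\begin{rem}
In general the layer changes the velocity, even without doping. Let $D=0$,
$\psi=\cos x_1+\cos2x_2$, $n_0=1+\frac\epsilon2\Delta\psi$ and
$p_0=1-\frac\epsilon2\Delta\psi$, with $\epsilon$ small and independent of
$\la$. The last estimates give $\|Z-2\|_{H^2}\le C\epsilon$. By \eqref{fl},
$\nabla\Psi=\epsilon e^{-2\tau}\nabla\psi+O(\epsilon^2e^{-c\tau})$ in $H^2$.
Hence $V_\infty-v_0=\frac{\epsilon^2}4\PP(\Delta\psi\nabla\psi)+O(\epsilon^3)$,
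and $\operatorname{curl}(\Delta\psi\nabla\psi)=(0,0,6\sin x_1\sin2x_2)\not\equiv0$.
\end{rem}

\subsection{Low order estimates}
In Lemmas \ref{Llow} and \ref{LDG} we drop the superscript $\la$. Set
\[
\um[n,p]=\min\{n-D_+,\,p-D_-\},\qquad \om[n,p]=\max\{n-D_+,\,p-D_-\}.
\]
Fix $T>0$, $\delta\in(0,1)$ and $K\ge1$. We consider the bounds
\begin{equation}\label{B}
n,p\ge\delta,\qquad \om[n,p]\le K+4,\qquad \|v\|_{L^6}\le K+1 .
\end{equation}
Constants may depend on $T,\delta,K,D,\mu$. We put $t_2=\la^{3/2}$.

For the velocity we use Duhamel's formula
\begin{equation}\label{duh}
v(t)=e^{\mu(t-t_0)\Delta}v(t_0)+\int_{t_0}^te^{\mu(t-r)\Delta}
\PP\big[(n-p)\nabla\Phi-\dv(v\otimes v)\big]dr
\end{equation}
and the standard heat estimates, for $0<t\le T$ and $\theta\in\{0,\frac14\}$,
\begin{equation}\label{heat}
\begin{aligned}
\|e^{\mu t\Delta}\PP F\|_{W^{\theta,6}}&\le Ct^{-\frac12-\frac\theta2}\|F\|,\\
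\|e^{\mu t\Delta}\PP\dv G\|_{W^{\theta,6}}&\le Ct^{-\frac34-\frac\theta2}\|G\|_{L^3}.
\end{aligned}
\end{equation}

\begin{lem}\label{Llow}
Suppose that the solution is smooth and satisfies \eqref{B} on $[0,t')$, where
$t'\le T$. Then $t'<T_*^\la$, and on $[0,t']$
\begin{equation}\label{E2}
\|\nabla\Phi\|\le C\big(1+\la^{-2}e^{-2\delta t/\la^2}\big),\qquad
\frac d{dt}\HH[n,p]\le C\|\nabla\Phi\| .
\end{equation}
If $\la^2\tau\le\min\{t_2,t'\}$, then, with $C$ independent of $\tau\ge0$,
\begin{equation}\label{Einf}
\int_{\la^2\tau}^{\min\{t_2,t'\}}\|\nabla\Phi\|_\infty\,dt
\le Ce^{-4\delta\tau/5}+C\la^{3/10}.
\end{equation}
If $t'>t_2$, then
\begin{equation}\label{H1}
\sup_{[t_2,t']}\|\nabla\Phi\|+\int_{t_2}^{t'}\|\nabla(n,p,v)\|^2dt\le C .
\end{equation}
\end{lem}

\begin{proof}
For fixed $\la$, \eqref{B} bounds $\|\nabla\Phi\|_\infty$. By \eqref{duh},
\[
\|v(t)\|_\infty\le C_\la+C\int_0^t(t-r)^{-3/4}\|v\|_{L^6}\|v\|_\infty\,dr,
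\]
so $v$ is bounded by the singular Gronwall inequality. Every nonlinear term is a
product of two bounded unknowns, or the divergence of such a product. The
parabolic energy estimate therefore gives
$\frac d{dt}\|(n,p,v)\|_{H^3}^2\le C_\la(1+\|(n,p,v)\|_{H^3}^2)$, and
$t'<T_*^\la$.

Subtracting \eqref{ep} from \eqref{en} and multiplying by $-\Phi$, we get
\begin{equation}\label{Eid}
\frac{\la^2}2\frac d{dt}\|\nabla\Phi\|^2+\la^2\|\Delta\Phi\|^2
+\int(n+p)|\nabla\Phi|^2dx=\int\big(\nabla D-(n-p)v\big)\cdot\nabla\Phi\,dx .
\end{equation}
Thus $\la^2\frac d{dt}\|\nabla\Phi\|+2\delta\|\nabla\Phi\|\le C$, while
$\|\nabla\Phi(0)\|\le C\la^{-2}$. This gives the first bound in \eqref{E2}. The
second follows from
\[
\frac d{dt}\HH[n,p]\le\int\nabla(n-p)\cdot\nabla\Phi\,dx
=-\la^2\|\Delta\Phi\|^2+\int\nabla D\cdot\nabla\Phi\,dx .
\]
Since $\|\Delta\Phi\|_\infty\le C\la^{-2}$, \eqref{int} gives
\[
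\|\nabla\Phi\|_\infty\le C\la^{-6/5}+C\la^{-2}e^{-4\delta t/(5\la^2)},
\]
and \eqref{Einf} follows. Finally, $\|\nabla\Phi\|\le C$ for $t\ge t_2$ by
\eqref{E2}. Multiplying the equations by $n$, $p$ and $v$ then gives \eqref{H1}.
\end{proof}

The next lemma improves the pointwise bounds in \eqref{B}.

\begin{lem}\label{LDG}
There is $\epsilon_0>0$, independent of $\la$, with the following property. Let
\eqref{B} hold on $[0,t']$, where $t'\le T$, and let $t_1\le\min\{t_2,t'\}$.
Suppose that $4\delta\le\um[n,p]\le\om[n,p]\le K+1$ at $t=t_1$, and that
\[
\ell(t):=\|\nabla D\|_\infty\int_{t_1}^{\min\{t,t_2\}}\|\nabla\Phi\|_\infty\,dr
\le\delta\qquad\text{on }[t_1,t'] .
\]
If the set
\[
\mathcal B=\big\{(x,t)\in\T\times[t_1,t']:\ \um[n,p]<4\delta\
\text{ or }\ \om[n,p]>K+1\big\}
\]
has measure at most $\epsilon_0$, then $2\delta\le\um[n,p]\le\om[n,p]\le K+3$ on
$[t_1,t']$.
\end{lem}

\begin{proof}
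We prove the two bounds together. For $k\in[0,\delta]$ put
\begin{align*}
&\chi(r)=\min\{r,0\},&&\zeta(t)=4\delta-k-\ell(t)&&\text{for the lower bound},\\
&\chi(r)=\max\{r,0\},&&\zeta(t)=K+1+k+\ell(t)&&\text{for the upper bound}.
\end{align*}
The functions $\bar n=D_++\zeta$ and $\bar p=D_-+\zeta$ are Lipschitz and at
least $2\delta$, and $\bar n-\bar p=D$. Define
\[
u=\chi(n-\bar n),\qquad w=\chi(p-\bar p),\qquad
\xi=\chi\big(\log(n/\bar n)\big),\qquad h=n\xi-u .
\]
Thus $h=n\log(n/\bar n)-n+\bar n$ where $u\ne0$, and $h=0$ elsewhere. By
\eqref{B}, $cu^2\le h\le Cu^2$. Almost everywhere,
\[
h_t=\xi n_t-\ell'|u|/\bar n,\qquad n\nabla\xi=\nabla u-u\nabla\log\bar n .
\]
Using \eqref{en} and $\dv v=0$, we find
\begin{align*}
\frac d{dt}\int h\,dx={}&-\int n|\nabla\xi|^2dx
-\int n\nabla\xi\cdot\nabla\log\bar n\,dx-\int u\Delta\Phi\,dx\\
&-\int\frac u{\bar n}\nabla\bar n\cdot(\nabla\Phi+v)\,dx
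-\ell'\int\frac{|u|}{\bar n}\,dx .
\end{align*}
The function $h^*$ built in the same way from $p$ and $\bar p$ satisfies the
analogous identity, with $\Phi$ replaced by $-\Phi$. In the sum, the singular
terms give
\[
-\int(u-w)\Delta\Phi\,dx=-\frac1{\la^2}\int
\big(\chi(n-\bar n)-\chi(p-\bar p)\big)\big((n-\bar n)-(p-\bar p)\big)dx\le0,
\]
because $\chi$ is nondecreasing.

For $t<t_2$, the remaining term with $\nabla\Phi$ is dominated by the term with
$\ell'$, since $|\nabla\bar n|\le\|\nabla D\|_\infty$. For $t>t_2$ we have
$\|\nabla\Phi\|\le C$. Let $g_k(t)=|\{u\neq0\}|+|\{w\ne0\}|$. If $\|F\|\le C$,
then
\[
\int|u||F|\,dx\le C\|u\|_{L^6}\,g_k^{1/3}\le\epsilon\|u\|_{H^1}^2+C_\epsilon g_k^{2/3}.
\]
Moreover $\|u\|_{H^1}^2\le C\int n|\nabla\xi|^2+Cg_k$, and the term with
$\nabla\xi\cdot\nabla\log\bar n$ is at most $\frac12\int n|\nabla\xi|^2+Cg_k$.
Altogether,
\[
\frac d{dt}\int(h+h^*)\,dx+c\|(u,w)\|_{H^1}^2\le Cg_k^{2/3}.
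\]
Since $u=w=0$ at $t=t_1$, it follows that
\[
\sup_{[t_1,t']}\|(u,w)\|^2+\int_{t_1}^{t'}\|(u,w)\|_{H^1}^2dt\le CU(k),\qquad
U(k):=\int_{t_1}^{t'}g_k^{2/3}dt .
\]
For $k<k'\le\delta$, Chebyshev's inequality gives
$g_{k'}\le(k'-k)^{-4}\|(u,w)\|_{L^4}^4$, where $u,w$ belong to the level $k$. In
three dimensions $\|u\|_{L^4}^{8/3}\le C\|u\|^{2/3}\|u\|_{H^1}^2$. Hence
\[
U(k')\le C(k'-k)^{-8/3}\,U(k)^{4/3}.
\]
With $k_j=\delta(1-2^{-j})$, induction gives $U(k_j)\le2^{-8j}U(0)$ if $U(0)$ is
below a constant independent of $\la$. Since
$U(0)\le CT^{1/3}|\mathcal B|^{2/3}$, we obtain $U(\delta)=0$ when $\epsilon_0$
is small. This is the assertion, because $\ell\le\delta<1$.
\end{proof}

We also need uniqueness for the limit system with rough data.

\begin{lem}\label{Luni}
Two regular solutions of \eqref{lim} on $[0,T]$ with the same initial data
coincide.
\end{lem}

\begin{proof}
With $Z=n+p$, a regular solution satisfies
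\begin{equation}\label{limZ}
Z_t=\dv(\nabla Z-D\nabla\Phi-Zv),\qquad
\dv(Z\nabla\Phi)=g:=\Delta D-v\cdot\nabla D .
\end{equation}
Here $g\in L^\infty(0,T;L^6)$. The De Giorgi--Nash theorem
\cite[Theorem 8.24]{GT} gives $\|\Phi(t)\|_{C^\sigma}\le C\|g(t)\|_{L^6}$ for
almost every $t$, where $\sigma\in(0,1)$ and $C$ depend only on the upper and
lower bounds for $Z$. We claim that, for every $\epsilon>0$,
\begin{equation}\label{form}
\|f\nabla\Phi\|^2\le\epsilon\|\nabla f\|^2+C_\epsilon\|f\|^2,\qquad
f\in H^1\cap L^\infty .
\end{equation}
Take a smooth partition $\sum\chi_j^2=1$ with $\chi_j$ supported in
$B(x_j,r)$, $r<1$, and put $f_j=\chi_jf$. Test the elliptic equation in
\eqref{limZ} with $(\Phi-\Phi(x_j))f_j^2$. This gives
\[
\|f_j\nabla\Phi\|^2\le Cr^\sigma\big(\|f_j\nabla\Phi\|\,\|\nabla f_j\|
+\|g\|_{L^6}\|f_j\|_{L^{12/5}}^2\big),
\]
and hence $\|f_j\nabla\Phi\|^2\le Cr^\sigma\|f_j\|_{H^1}^2$. Since
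$\sum\|f_j\|_{H^1}^2\le2\|\nabla f\|^2+C_r\|f\|^2$, a small $r$ gives
\eqref{form}.

Now let tildes denote the difference of two solutions, indexed by $1$ and $2$.
From $\dv(Z_2\nabla\tilde\Phi)=-\dv(\tilde Z\nabla\Phi_1+D\tilde v)$ and
\eqref{form} we get
\[
\|\nabla\tilde\Phi\|^2\le\epsilon\|\nabla\tilde Z\|^2+C_\epsilon\|(\tilde Z,\tilde v)\|^2 .
\]
The evolution equations give
\begin{align*}
\tfrac12\tfrac d{dt}\|\tilde Z\|^2+\|\nabla\tilde Z\|^2
&\le C\big(\|\nabla\tilde\Phi\|+\|\tilde v\|\big)\|\nabla\tilde Z\|,\\
\tfrac12\tfrac d{dt}\|\tilde v\|^2+\mu\|\nabla\tilde v\|^2
&\le\|v_1\|_{L^6}\|\tilde v\|_{L^3}\|\nabla\tilde v\|+C\|\nabla\tilde\Phi\|\,\|\tilde v\| .
\end{align*}
Using $\|\tilde v\|_{L^3}^2\le C\|\tilde v\|\,\|\tilde v\|_{H^1}$ and taking
$\epsilon$ small, we obtain
$\frac d{dt}\|(\tilde Z,\tilde v)\|^2\le C\|(\tilde Z,\tilde v)\|^2$. So the
solutions coincide.
\end{proof}

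\subsection{High order estimates}
An \emph{approximate solution} is a smooth quadruple $(n^a,p^a,\Phi^a,v^a)$ which
satisfies \eqref{ephi} and $\dv v^a=0$ exactly. It satisfies the three evolution
equations, for some pressure, with additional terms $R=(R_n,R_p,R_v)$ on the
right-hand sides. Put
\[
(\tilde n,\tilde p,\phi,\tilde v)=(n^\la-n^a,\ p^\la-p^a,\ \Phi^\la-\Phi^a,\ v^\la-v^a).
\]
Then $\la^2\Delta\phi=\tilde n-\tilde p$, and
\begin{align}
&\tilde n_t-\Delta\tilde n+\dv\big(\tilde n(v^\la+\nabla\Phi^\la)\big)
=-\dv\big(n^a(\tilde v+\nabla\phi)\big)-R_n,\label{dn}\\
&\tilde p_t-\Delta\tilde p+\dv\big(\tilde p(v^\la-\nabla\Phi^\la)\big)
=-\dv\big(p^a(\tilde v-\nabla\phi)\big)-R_p,\label{dp}\\
&\tilde v_t-\mu\Delta\tilde v+v^\la\cdot\nabla\tilde v+\tilde v\cdot\nabla v^a
+\nabla\tilde\pi=(n^\la-p^\la)\nabla\phi+(\tilde n-\tilde p)\nabla\Phi^a-R_v.\label{dv}
\end{align}
Subtracting \eqref{dp} from \eqref{dn} gives
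\begin{equation}\label{dphi}
\begin{aligned}
&\la^2(\partial_t-\Delta)\nabla\phi+\QQ\big((n^\la+p^\la)\nabla\phi\big)\\
&\quad=-\QQ\big[(\tilde n+\tilde p)\nabla\Phi^a+(n^\la-p^\la)\tilde v
+(\tilde n-\tilde p)v^a\big]-\nabla\Delta^{-1}(R_n-R_p).
\end{aligned}
\end{equation}

\begin{lem}\label{Lstab}
Let $s\ge3$ and $A\ge1$. Suppose that an approximate solution on $[0,T]$
satisfies
\[
n^a,p^a\ge1/A,\qquad \|(n^a,p^a,v^a)\|_{H^{s+1}}\le A,\qquad
\|\nabla\Phi^a\|_{H^{s+1}}\le\gamma(t),
\]
where $\gamma\ge1$ and $\int_0^T\gamma\,dt\le A$. There are $\eta_0,c,C>0$,
depending only on $s$ and $A$, such that if
\[
\eta:=\|(\tilde n,\tilde p,\tilde v)(0)\|_{H^s}+\int_0^T\|R\|_{H^s}dt\le\eta_0,
\]
then $T_*^\la>T$ and, on $[0,T]$,
\begin{align*}
\|(\tilde n,\tilde p,\tilde v)\|_{H^s}&\le C\eta,\\
\la^2\|\nabla\phi\|_{H^s}&\le C\eta\, e^{-ct/\la^2}
+C\int_0^te^{-c(t-r)/\la^2}\big(\eta\gamma+\|R\|_{H^s}\big)dr .
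\end{align*}
\end{lem}

\begin{proof}
We argue on the maximal interval on which
$\|(\tilde n,\tilde p,\tilde v)\|_{H^s}\le\eta_1$, where $\eta_1\le1$ is so small
that $n^\la,p^\la\ge1/(2A)$. There
\[
X^2=\sum_{|\alpha|\le s}\int\Big(\frac{|\partial^\alpha\tilde n|^2}{n^\la}
+\frac{|\partial^\alpha\tilde p|^2}{p^\la}\Big)dx+\|\tilde v\|_{H^s}^2
\]
is equivalent to $\|(\tilde n,\tilde p,\tilde v)\|_{H^s}^2$. Lemma \ref{Lbas}(b),
applied to \eqref{dphi}, gives a quantity $Y$ equivalent to
$\|\nabla\phi\|_{H^s}$ with
\begin{equation}\label{Yin}
\la^2Y'+cY\le C\big(\gamma X+\|R\|_{H^s}\big).
\end{equation}
Let $f=\partial^\alpha\tilde n$ and $b=v^\la+\nabla\Phi^\la$. Since
$\tilde n\Delta\Phi^\la+n^a\Delta\phi=\tilde n\Delta\Phi^a+n^\la\Delta\phi$,
equation \eqref{dn} yields
\[
f_t-\Delta f+\dv(fb)=-n^\la\partial^\alpha\Delta\phi+S,
\]
where
\[
S=f\Delta\Phi^\la-[\partial^\alpha,b\cdot\nabla]\tilde n-[\partial^\alpha,n^\la]\Delta\phi
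-\partial^\alpha\big(\tilde n\Delta\Phi^a+(\tilde v+\nabla\phi)\cdot\nabla n^a+R_n\big).
\]
We have $\|b\|_{H^s}\le C(\gamma+Y)$ and $X\le C$. The first inequality in
\eqref{mos} and the embedding $H^2\subset L^\infty$ then give
\[
\|S\|\le C\big(\gamma X+Y+\|R\|_{H^s}\big).
\]
The equation for $\partial^\alpha\tilde p$ has the same form, with drift
$v^\la-\nabla\Phi^\la$ and leading term $+p^\la\partial^\alpha\Delta\phi$. We
apply Lemma \ref{Lbas}(a), with the exact solutions $n^\la$ and $p^\la$ as
weights. The two leading terms add up to
\[
-\int\partial^\alpha(\tilde n-\tilde p)\,\partial^\alpha\Delta\phi\,dx
=-\la^2\|\partial^\alpha\Delta\phi\|^2\le0 .
\]
Adding the usual $H^s$ estimate for \eqref{dv}, we obtain
\[
X'\le C_1\big(\gamma X+Y+\|R\|_{H^s}\big).
\]
By \eqref{Yin}, the function $W=X+(C_1/c)\la^2Y$ satisfies
$W'\le C(\gamma W+\|R\|_{H^s})$. Also $W(0)\le C\eta$, because
$\la^2\Delta\phi=\tilde n-\tilde p$. Gronwall's inequality gives $W\le C\eta$. If
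$\eta_0$ is small, the threshold $\eta_1$ is never reached, and $T_*^\la>T$. The
bound for $\nabla\phi$ follows from \eqref{Yin}.
\end{proof}

Fix $\tau_1>0$ and take
$(n^a,p^a,\Phi^a,v^a)=(N,P,\la^{-2}\Psi,V)(t/\la^2)$ on $[0,\la^2\tau_1]$. Then
$R=O(1)$ in $H^3$, and we may take $\gamma=C\la^{-2}$. So \eqref{data} and Lemma
\ref{Lstab} give $T_*^\la>\la^2\tau_1$ for small $\la$, and
\begin{equation}\label{fin}
\sup_{0\le\tau\le\tau_1}\|(n^\la,p^\la,v^\la)(\la^2\tau)-(N,P,V)(\tau)\|_{H^3}\to0
\qquad(\la\to0).
\end{equation}
This holds whether or not the layer depletes.

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{S3}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. A continuation criterion.} Fix $T>0$. By Proposition
\ref{pl}(iii) and \eqref{minf}, we can choose $\delta\in(0,1)$ and $K\ge1$ such
that
\begin{equation}\label{choice}
\begin{gathered}
N,P\ge5\delta,\quad \om[N,P]\le K,\quad \|V\|_{L^6}\le K\quad\text{for all }\tau,\\
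\um[N,P]\ge5\delta\quad\text{for large }\tau .
\end{gathered}
\end{equation}
Let $T^\la$ be the largest $t'\le T$ such that the solution satisfies \eqref{B}
on $[0,t']$. By Lemma \ref{Llow}, $T^\la<T_*^\la$. By \eqref{fin},
$T^\la/\la^2\to\infty$.

Choose $\tau_1$ so large that $\um[N,P](\tau_1)\ge5\delta$ and
$C\|\nabla D\|_\infty e^{-4\delta\tau_1/5}\le\delta/2$, with $C$ from
\eqref{Einf}. For small $\la$, \eqref{fin} and \eqref{Einf} show that Lemma
\ref{LDG} applies with $t_1=\la^2\tau_1$ and $t'=T^\la$. Let $\mathcal B^\la$ be
the set defined there. If all inequalities in \eqref{B} are strict at
$t=T^\la$, then $T^\la=T$. Hence
\begin{equation}\label{cont}
|\mathcal B^\la|\le\epsilon_0\ \text{ and }\ \|v^\la(T^\la)\|_{L^6}<K+1
\quad\Longrightarrow\quad T^\la=T .
\end{equation}

\emph{Step 2. The end of the layer.} We claim that if $\la\to0$ along a sequence,
$t^\la\le\min\{t_2,T^\la\}$ and $t^\la/\la^2\to\infty$, then
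\begin{equation}\label{end}
(n^\la,p^\la,v^\la)(t^\la)\to(N_\infty,P_\infty,V_\infty)
\quad\text{in }L^2\times L^2\times L^6 .
\end{equation}
Fix $\tau$. The equations give
$\|(n^\la_t,p^\la_t)\|_{H^{-2}}\le C(1+\|\nabla\Phi^\la\|_\infty)$. For $v^\la$
we use \eqref{duh} with $t_0=\la^2\tau$. By \eqref{heat}, the convective term
contributes $O(t_2^{1/4})$ in $L^6$. The force contributes at most
$C\int_{\la^2\tau}^{t^\la}\|\nabla\Phi^\la\|_\infty$. So \eqref{E2},
\eqref{Einf} and \eqref{fin} give, as $\la\to0$,
\begin{gather*}
\|(n^\la,p^\la)(t^\la)-(N,P)(\tau)\|_{H^{-2}}+\|v^\la(t^\la)-V(\tau)\|_{L^6}
\le Ce^{-4\delta\tau/5}+o(1),\\
\HH[n^\la,p^\la](t^\la)\le\HH[N,P](\tau)+Ce^{-4\delta\tau/5}+o(1).
\end{gather*}
Let $\la\to0$ and then $\tau\to\infty$. Proposition \ref{pl}(iii) and
\eqref{conv} give \eqref{end}.

Suppose that $T^\la\le t_2$ along a sequence $\la\to0$. Then
$|\mathcal B^\la|\to0$, and \eqref{end} applies with $t^\la=T^\la$. So
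\eqref{cont} gives $T^\la=T$, which is absurd. Hence $T^\la>t_2$ for all small
$\la$.

\smallskip
\emph{Step 3. Compactness.} Take any sequence $\la\to0$, and a subsequence along
which $T^\la\to T^*\in[0,T]$. Let $U^\la$ equal $(n^\la,p^\la,v^\la)$ on
$[t_2,T^\la]$, and extend it continuously to $[0,T]$ so that it is constant in
time for $t\le t_2$ and for $t\ge T^\la$.

By \eqref{B} and \eqref{H1}, $U^\la$ is uniformly Lipschitz in time with values
in $H^{-2}$. Its first two components are bounded in $L^2$. Consider \eqref{duh}
with $t_0=t_2$. By \eqref{heat} and \eqref{H1}, the integral is bounded in
$W^{1/4,6}$. Also $v^\la(t_2)\to V_\infty$ in $L^6$ by \eqref{end}. So the third
component takes values in a compact subset of $L^6$. By the Arzel\`a--Ascoli
theorem, along a further subsequence,
\[
U^\la\to U=(n^*,p^*,v^*)\quad\text{in }C([0,T];H^{-1}\times H^{-1}\times L^6),
\]
and $U(0)=(N_\infty,P_\infty,V_\infty)$.

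Suppose that $T^*>0$. Interpolation with \eqref{H1} shows that the densities
converge strongly in $L^2(\T\times(0,T^*))$. We may also assume that
$\mathbf 1_{[t_2,T^\la]}\nabla\Phi^\la$ converges weakly-$*$ in
$L^\infty(0,T;L^2)$, and its limit is a gradient $\nabla\Phi^*$. We can now pass
to the limit in every term of \eqref{en}--\eqref{ev}. With \eqref{B} and
\eqref{H1}, this shows that $(U,\nabla\Phi^*)$ is a regular solution of
\eqref{lim} on $[0,T^*]$.

If $T^*=0$, then $|\mathcal B^\la|\to0$ and $v^\la(T^\la)\to V_\infty$ in $L^6$,
and \eqref{cont} gives a contradiction. So $T^*>0$. This proves local existence
of a regular solution. By Lemma \ref{Luni} there is a unique maximal one,
$(n,p,\EE,v)$, on an interval $[0,T_0)$.

\smallskip
\emph{Step 4. The whole interval.} Now let $T<T_0$. In Step 1, choose $\delta$
and $K$ so that, in addition to \eqref{choice},
\[
5\delta\le\um[n,p]\le\om[n,p]\le K,\qquad \|v\|_{L^6}\le K\qquad\text{on }[0,T].
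\]
This is possible because $n-p=D$ implies $n-D_+=p-D_-=\min\{n,p\}$. By Lemma
\ref{Luni}, the limit in Step 3 equals $(n,p,v)$ on $[0,T^*]$. Therefore
$v^\la(T^\la)\to v(T^*)$ in $L^6$. On $\mathcal B^\la$ we have
$|n^\la-n|+|p^\la-p|>\delta$, so $|\mathcal B^\la|\to0$. By \eqref{cont},
$T^\la=T$ far enough along the subsequence.

The original sequence was arbitrary. Hence $T^\la=T<T^\la_*$ for all small
$\la$, and the convergences of Step 3 hold for the whole family, with $T^*=T$.
The bounds \eqref{r1} follow from \eqref{B}, \eqref{ephi} and \eqref{E2}.

\smallskip
\emph{Step 5. Strong convergence.} Write $Z^\la=n^\la+p^\la$ and $Z=n+p$. We
integrate \eqref{Eid} over $[t_2,T]$. Since
$\la^2\|\nabla\Phi^\la(t_2)\|^2\to0$ and $(n^\la-p^\la)v^\la\to Dv$ in $L^2$,
\[
\limsup_{\la\to0}\int_{t_2}^T\!\!\int Z^\la|\nabla\Phi^\la|^2
\le\int_0^T\!\!\int(\nabla D-Dv)\cdot\nabla\Phi=\int_0^T\!\!\int Z|\nabla\Phi|^2,
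\]
where the last equality comes from \eqref{limZ}. The functions $Z^\la$ are
bounded and converge to $Z$ in measure, and $\nabla\Phi^\la$ converges weakly.
Expanding the square, we get
\[
\int_{t_2}^T\!\!\int Z^\la|\nabla\Phi^\la-\nabla\Phi|^2\to0 .
\]
This is the part of \eqref{r3} that concerns the field.

It follows that each product $n^\la\nabla\Phi^\la$, $p^\la\nabla\Phi^\la$,
$n^\la v^\la$, $p^\la v^\la$, $v^\la\otimes v^\la$ differs from its limit by
$o(1)$ in $L^2(\T\times(t_2,T))$. So $n^\la-n$, $p^\la-p$ and $v^\la-v$ solve heat
equations on $[t_2,T]$ with sources that tend to zero in $L^2(t_2,T;H^{-1})$. By
\eqref{end} and the continuity of $(n,p,v)$ at $t=0$, their values at $t_2$ tend
to zero in $L^2$. Hence they tend to zero in
$C([t_2,T];L^2)\cap L^2(t_2,T;H^1)$, and \eqref{r3} is proved.

On $[t_2,T]$ the layer terms tend to zero by Proposition \ref{pl}(iii), and
$v^\la-v\to0$ in $L^6$ by Step 3. This gives \eqref{r2} there. On $[0,t_2]$ we
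have $(n,p,v)\to(N_\infty,P_\infty,V_\infty)$ uniformly in
$L^2\times L^2\times L^6$. Given times $t^\la\le t_2$, pass to a subsequence along
which $t^\la/\la^2$ is bounded or tends to infinity. In the first case apply
\eqref{fin}. In the second apply \eqref{end} and Proposition \ref{pl}(iii). This
gives \eqref{r2} on $[0,t_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
With $\tau=t/\la^2$, put
\[
n^a=n+\hat N,\quad p^a=p+\hat P-\la^2\Delta\Phi,\quad
\Phi^a=\Phi+\la^{-2}\Psi,\quad v^a=v+\hat V .
\]
Since $\hat N-\hat P=\Delta\Psi$, equation \eqref{ephi} holds exactly. By the
maximum principle, $n,p\ge c$ on $[0,T]$. For $t\le\la$ we have
$n^a=N+O(\la)$, and for $t\ge\la$ we have $n^a=n+O(e^{-c/\la})$. The same holds
for $p^a$, up to $O(\la^2)$. So for small $\la$ the hypotheses of Lemma
\ref{Lstab} on the approximate solution hold, with
$\gamma=C(1+\la^{-2}e^{-c\tau})$.

Using \eqref{lim}, \eqref{lay} and $n(0)=N_\infty$, we compute
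\[
R_n=\la^{-2}\dv\big((n(t)-n(0))\nabla\Psi\big)-\Delta\hat N
+\dv\big(\hat N(\nabla\Phi+v^a)+n\hat V\big).
\]
In every Sobolev norm, $n(t)-n(0)=O(\la^2\tau)$. So Proposition \ref{pl}(iv)
gives $\|R_n\|_{H^s}\le Ce^{-c\tau}$. The error $R_p$ has the same form, apart
from the terms produced by $\la^2\Delta\Phi$, which are
$O(\la^2+e^{-c\tau})$. In the momentum equation,
$n^a-p^a=N-P+\la^2\Delta\Phi$. Hence the terms of order $\la^{-2}$ cancel up to a
gradient, and
\[
R_v=v^a\cdot\nabla v^a-v\cdot\nabla v-\mu\Delta\hat V-\Delta\Psi\nabla\Phi
-\Delta\Phi\,(\nabla\Psi+\la^2\nabla\Phi).
\]
Altogether $\|R\|_{H^s}\le C(\la^2+e^{-c\tau})$. The initial error is
$O(\la^2)$, so $\eta\le C\la^2$ and
$\eta\gamma+\|R\|_{H^s}\le C(\la^2+e^{-c\tau})$. Both estimates now follow from
Lemma \ref{Lstab}, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $(n^a,p^a,\Phi^a,v^a)=(n,\ p-\la^2\Delta\Phi,\ \Phi,\ v)$. Then
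$R=O(\la^2)$ in every Sobolev norm, and the initial error vanishes by
\eqref{prep}. Let $X=\|(\tilde n,\tilde p,\tilde v)\|_{H^s}$. For small $\la$, we
argue as long as $X\le1$ and $n^\la+p^\la\ge\kappa_0/2$.

Lemma \ref{Lbas}(b) applies to \eqref{dphi} and gives a quantity $Y$ equivalent
to $\|\nabla\phi\|_{H^s}$ with
\[
\la^2(Y^2)'+cY^2\le C(X^2+\la^4).
\]
In \eqref{dn} and \eqref{dp}, the expressions under the divergence have $H^s$
norm at most $C(X+Y)$. Absorbing one derivative by the diffusion, and adding the
$H^s$ estimate for \eqref{dv}, we get
\[
(X^2)'\le C_1(X^2+Y^2+\la^4).
\]
Gronwall's inequality for $X^2+(C_1/c)\la^2Y^2$ gives $X\le C\la^2$. For small
$\la$ this closes the argument, and $T_*^\la>T$. The inequality for $Y$ then
gives $Y\le C\la^2$.

Finally, apply these bounds with $s+2$ in place of $s$. The estimates for the
time derivatives follow from \eqref{dn}--\eqref{dphi}.
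\end{proof}

\end{document}
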